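\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\rvrp}{\textsf{RVRP}}
\newcommand{\kvrp}{$k$\textsf{RVRP}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RLP}{R_{\mathrm{LP}}}

\title{A 3-Approximation Algorithm for Regret-Bounded Vehicle Routing\\ via Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em regret-bounded vehicle routing problem} (\rvrp), we have a metric $c$ on a depot $r$ and a set of clients, and a bound $R$. We must cover the clients by as few paths starting at $r$ as possible, so that each client $v$ is reached by time $c_{rv}+R$. Friggstad and Swamy gave the first constant-factor approximation for \rvrp, with ratio $30.86$. The best ratio known is $4$, due to Zhao and Xiao, and a ratio below $2$ is NP-hard to achieve.

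We give a combinatorial $3$-approximation algorithm. Its guarantee holds against the configuration LP, whose integrality gap thus lies between $2$ and $3$. The algorithm relaxes each route to a tree with a marked source and a marked sink, and solves the relaxed problem exactly by matroid intersection. When the number $k$ of paths is prescribed, the same idea gives a $2$-approximation for the total regret, which we show matches the integrality gap, and a $2k$-approximation for the maximum regret, improving on $O(k^2)$. Whether \rvrp{} admits a $2$-approximation remains open.
\end{abstract}

\section{Introduction}\label{intro}

A client served from a depot has to wait at least as long as the direct trip takes. The time that it waits beyond this is its {\em regret}, and bounding the regret is a natural service guarantee in applications such as school-bus routing. Formally, we have a complete undirected graph $G=(\{r\}\cup V,E)$ with metric edge costs $\{c_{uv}\}$, and a bound $R$. A path is {\em rooted} if it starts at $r$. The regret of a node $v$ on a rooted path $P$ is $c_P(v)-c_{rv}$, where $c_P(v)$ is the length of $P$ up to $v$. The (additive) {\em regret-bounded vehicle routing problem} (\rvrp) asks for a minimum number of rooted paths that cover $V$ and give every node regret at most $R$. We write $O^*$ for this minimum.

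Friggstad and Swamy~\cite{FS14} obtained a $30.86$-approximation by rounding a configuration LP, and bounded the integrality gap of that LP by $15.93$. The approximation ratio was later lowered to $15$ by the same authors~\cite{FS17}, to $10$ by Blauth, Traub and Vygen~\cite{BTV23}, and recently to $4$ by Zhao and Xiao~\cite{ZX26}. It is NP-hard to decide whether $O^*=1$, so no ratio below $2$ is possible unless P${}={}$NP~\cite[Theorem 7.1]{FS14}.

\paragraph{Our results.}
Our main result is a deterministic {\em $3$-approximation algorithm} for \rvrp{} (Theorem~\ref{main}). It returns fewer than three times as many paths as the optimal value of the configuration LP, although it never solves an LP. In particular, it returns at most $3O^*-1$ paths, which is best possible when $O^*=1$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|c|}\hline
 & Earlier bound & This paper & Lower bound\\ \hline
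\rvrp & $4$ \cite{ZX26} & $\mathbf{3}$ & $2$ (NP-hardness \cite{FS14})\\
Gap of the configuration LP & $15.93$ \cite{FS14} & $\mathbf{3}$ & $2$ (Theorem~\ref{gapP})\\
Capacitated \rvrp & $5$ \cite{ZX26} & $4$ & $2$ (NP-hardness \cite{FS14})\\
Min-sum \kvrp & $O(k)$ \cite{FS14} & $2$ & $2$ (LP gap, Theorem~\ref{gapP2})\\
\kvrp & $O(k^2)$ \cite{FS14} & $2k$ & $k$ (LP gap, odd $k$ \cite{FS14})\\ \hline
\end{tabular}
\caption{\small Approximation ratios and integrality gaps in symmetric metrics.}
\end{table}

The method also applies when we may use only $k$ paths (Section~\ref{extn}). For {\em min-sum \kvrp}, which minimizes the sum of the regrets of the paths, we obtain a $2$-approximation. For {\em \kvrp}, which minimizes the largest regret, we obtain a $2k$-approximation. These results determine the integrality gap of the configuration LP exactly for the first problem, and up to a factor of $2$ for the second (for odd $k$). We also improve the ratio for capacitated \rvrp, or the {\em school bus problem}, from $5$ to $4$.

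We do not reach the ratio $2$ for \rvrp, nor do we rule it out. Section~\ref{lbounds} shows that our rounding is best possible for the relaxation that it uses.

\paragraph{Our techniques.}
Regret is an asymmetric measure of cost, but the asymmetry lies entirely at the two ends of a route. If the first client on a route is $s$ and the last is $t$, then the regret of $t$ is the length of the $s$-$t$ portion plus $c_{rs}-c_{rt}$. We keep this objective and relax the $s$-$t$ portion to a {\em tree} containing $s$ and $t$. A solution then becomes a forest with one {\em source} and one {\em sink} in each component, and we call its objective value its {\em excess}.

Such a forest turns into a spanning tree when we join $r$ to the sources, and also when we join $r$ to the sinks. Each of these conditions is a matroid constraint, and the excess is linear. Hence, for every $m$, we can find a minimum-excess forest with $m$ components in polynomial time. Doubling the edges off the source-sink paths gives $m$ rooted paths whose total regret is at most twice the excess. For $m=O^*$, the excess is at most $O^*R$, so cutting these paths wherever they exceed the regret bound adds at most $2O^*$ paths. The comparison with the LP follows because every fractional solution maps to a point of the matroid-intersection polytope.

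\paragraph{Related work.}
The closest work is that of Zhao and Xiao~\cite{ZX26}. They couple two copies of the graph, reward a marked node by its distance from the depot, and double the edges off the depot cycles of the resulting structure. Their structure models depot tours, so its components come in pairs, and they compute it by weighted matroid {\em parity}. Our construction shares the coupling and the distance rewards. It represents each route by a single component, which lets us prescribe the number of routes and gives an integral polytope.

Matroid intersection has been used to find forests for multi-depot path problems with {\em given} depots and terminals by Rathinam and Sengupta~\cite{RS06} and by Bae and Rathinam~\cite{BR12}. In our setting the endpoints are chosen along with the forest, and their prices account for the regret. The regret metric and the cutting step come from~\cite{FS14}. The observation that doubling a tree loses only a factor of $2$ in {\em regret} appears, for a single route, in~\cite{FS17}.

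If all clients are equally far from $r$, then \rvrp{} is the problem of covering a metric by the fewest paths of length at most $R$. Arkin, Hassin and Levin~\cite{AHL06} gave a $3$-approximation for this case, and our algorithm can be seen as extending their forest-based approach to regret with no loss in the ratio. The study of approximation algorithms for \rvrp{} began with Bock et al.~\cite{BGKS13}. A ratio of $2$ is known for tree metrics~\cite{BP18}, and a ratio of $23$ for asymmetric metrics~\cite{CT26}.

\section{Preliminaries}\label{prelim}

Let $n=|V|\geq 1$, and let $D_v=c_{rv}$. After scaling, we may take all costs and $R$ to be nonnegative integers. For $A\subseteq V$, let $E[A]$ be the set of edges with both ends in $A$. For a vector $z$ and a set $X$ of its coordinates, let $z(X)=\sum_{i\in X}z_i$. We write $V(P)$ for the set of nodes of a rooted path $P$ other than $r$.

Following~\cite{FS14}, let $c^{\reg}_{uv}=D_u+c_{uv}-D_v$. The next fact follows from the triangle inequality for $c$ and from telescoping.

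\begin{fact}\label{regfact}
The values $c^{\reg}_{uv}$ are nonnegative, obey the triangle inequality, and satisfy $c^{\reg}_{rv}=0$. A walk $P$ from $u$ to $v$ has $c^{\reg}(P)=D_u+c(P)-D_v$. Deleting from a rooted walk any entry other than the initial $r$ does not increase its $c^{\reg}$-length.
\end{fact}

Thus the regret of $v$ on $P$ equals the $c^{\reg}$-length of $P$ up to $v$, denoted $c^{\reg}_P(v)$, and it is nondecreasing along $P$. We call $c^{\reg}(P)$ the regret of $P$. The following is Lemma 2.2 of~\cite{FS14}, slightly sharpened using integrality.

\begin{lemma}\label{split}
Given a rooted path $P$ and an integer $B\geq 0$, we can efficiently cover $V(P)$ by at most $1+c^{\reg}(P)/(B+1)$ rooted paths, each of regret at most $B$.
\end{lemma}

\begin{proof}
Group the nodes $v\in V(P)$ by the value of $\lfloor c^{\reg}_P(v)/(B+1)\rfloor$. There are at most $1+c^{\reg}(P)/(B+1)$ nonempty groups, and each is a subpath of $P$. If a group runs from $u$ to $v$, then prepending $r$ to it gives a path of regret $c^{\reg}_{ru}+c^{\reg}_P(v)-c^{\reg}_P(u)\leq B$.
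\end{proof}

\paragraph{Matroids.}
For a matroid $M$, let $\mathcal P(M)$ be the convex hull of the incidence vectors of its independent sets. We use the following standard descriptions (see~\cite{Sch03}). For a direct sum, $\mathcal P$ is the product of the polytopes of the summands. For the uniform matroid of rank $m$, it consists of the vectors with entries in $[0,1]$ that sum to at most $m$. For a graphic matroid, it consists of the nonnegative edge vectors that put weight at most $|A|-1$ inside every nonempty node set $A$.

\begin{theorem}[\cite{Edm70,Fra81}; see {\cite[Chapter 41]{Sch03}}]\label{edmonds}
Let $M_1,M_2$ be matroids on the same ground set. Then $\mathcal P(M_1)\cap\mathcal P(M_2)$ is the convex hull of the incidence vectors of their common independent sets. Given independence oracles and arbitrary rational weights, a minimum-weight common base, if one exists, can be found in polynomial time.
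\end{theorem}

\section{A 3-approximation for (additive) \rvrp}\label{mainsec}

Let $\mathcal C_R$ be the set of rooted paths of regret at most $R$. The configuration LP of~\cite{FS14} is
\begin{equation}
\min\ \sum_{P\in\mathcal C_R}x_P\qquad\text{s.t.}\qquad
\sum_{P\in\mathcal C_R:\,v\in P}x_P\geq 1\quad\forall v\in V,\qquad x\geq 0. \tag{P}\label{P}
\end{equation}
Its optimal value $\OPT$ is at most $O^*$. We compare our solution with a weaker relaxation, built from the following objects.

\begin{definition}
A {\em marked forest} is a triple $(F,S,T)$, where $F\subseteq E[V]$ is acyclic, $S,T\subseteq V$, and each component of $(V,F)$ contains exactly one node of $S$ (its {\em source}) and exactly one node of $T$ (its {\em sink}). The source and sink may coincide. The {\em size} of the marked forest is its number of components, and its {\em excess} is $c(F)+D(S)-D(T)$.
\end{definition}

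Let $\Q$ be the polytope of nonnegative vectors $z=(y,\sigma,\tau)\in\mathbb R^{E[V]}\times\mathbb R^V\times\mathbb R^V$ that satisfy the following for both $\xi=\sigma$ and $\xi=\tau$:
\begin{align}
y(E[V])+\xi(V)&=n, \label{q1}\\
y(E[A])+\xi(A)&\leq|A| &&\forall\,\emptyset\neq A\subseteq V, \label{q2}\\
y(E[A])&\leq|A|-1 &&\forall\,\emptyset\neq A\subseteq V. \label{q3}
\end{align}
If we read $\xi_v$ as the value on the edge $rv$, these constraints say that $(y,\xi)$ lies in the spanning-tree polytope of $G$. Define $\ex(z)=\sum_e c_ey_e+\sum_vD_v(\sigma_v-\tau_v)$. Our relaxation is
\begin{equation}
\min\ \sigma(V)\qquad\text{s.t.}\qquad z=(y,\sigma,\tau)\in\Q,\qquad \ex(z)\leq R\cdot\sigma(V), \tag{F}\label{F}
\end{equation}
and we denote its optimal value by $\OPT_F$.

\begin{theorem}\label{main}
We have $\OPT_F\leq\OPT\leq O^*$, and we can compute in polynomial time a feasible \rvrp{} solution with at most
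\[
\Bigl(3-\frac{2}{R+1}\Bigr)\cdot\OPT_F
\]
paths. Hence the solution has at most $3O^*-1$ paths, and the integrality gap of \eqref{P} is at most $3$.
\end{theorem}

The idea is to treat a marked forest as a plan that costs one path per component, plus $2/(R+1)$ paths per unit of excess. The algorithm finds the cheapest plan and carries it out.

\medskip\hrule
\begin{algorithm}\label{alg}
Input: an \rvrp{} instance. Output: rooted paths of regret at most $R$ that cover $V$.
\begin{enumerate}
\item[A1.] {\bf Choosing a marked forest.} For $m=1,\ldots,n$, use Lemma~\ref{integral} to find a marked forest of size $m$ with minimum excess, and let $W_m$ be this excess. Keep a forest for which $m+2W_m/(R+1)$ is smallest.
\item[A2.] {\bf Turning trees into paths.} For each component $Z$, with source $s$ and sink $t$, double the edges of $Z$ that are not on its $s$-$t$ path, and take an Euler trail from $s$ to $t$. Prepend $r$ and keep only the first occurrence of each node, obtaining a rooted path $P_Z$.
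\item[A3.] {\bf Cutting.} Apply Lemma~\ref{split} with $B=R$ to each $P_Z$, and return all the resulting paths.
\end{enumerate}
\end{algorithm}
\hrule

\paragraph{Analysis.}
We first show that $\Q$ is integral and that step A1 is efficient (Lemma~\ref{integral}). We then map fractional path covers into $\Q$ (Lemma~\ref{embed}) and bound the loss in step A2 (Lemma~\ref{double}). We identify a marked forest $(F,S,T)$ with the triple $z=(y,\sigma,\tau)$ of incidence vectors of $F$, $S$ and $T$. Its size is then $\sigma(V)$ and its excess is $\ex(z)$.

\begin{lemma}\label{integral}
(i) $\Q$ is the convex hull of the marked forests.
(ii) For each $m\in\{1,\ldots,n\}$, the polytope $\Q_m=\{z\in\Q:\sigma(V)=m\}$ is the convex hull of the marked forests of size $m$, and one of minimum excess can be found in polynomial time.
\end{lemma}

\begin{proof}
For $F\subseteq E[V]$ and $X\subseteq V$, let $F_X=F\cup\{rv:v\in X\}$. This is a spanning tree of $G$ if and only if $F$ is acyclic and every component of $(V,F)$ contains exactly one node of $X$. So $(F,S,T)$ is a marked forest exactly when $F_S$ and $F_T$ are both spanning trees. In other words, the integer points of $\Q$ are the marked forests.

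Take as ground set the disjoint union of $E[V]$ and two copies of $V$, and write its subsets as triples $(F,S,T)$. Define two matroids as follows:
\begin{align*}
(F,S,T)\text{ is independent in }M_1^m&\iff F_S\text{ is acyclic and }|T|\leq m,\\
(F,S,T)\text{ is independent in }M_2^m&\iff F_T\text{ is acyclic and }|S|\leq m.
\end{align*}
Each is the direct sum of the graphic matroid of $G$ and a uniform matroid of rank $m$. Therefore $\mathcal P(M_1^m)\cap\mathcal P(M_2^m)$ consists of the nonnegative vectors that satisfy \eqref{q2}, \eqref{q3} and $\xi(V)\leq m$ for both $\xi=\sigma$ and $\xi=\tau$. (The bounds $\xi_v\leq1$ are the singleton cases of \eqref{q2}.) This polytope is integral by Theorem~\ref{edmonds}, and so are its faces.

For $m=n$, the polytope $\Q$ is the face on which \eqref{q2} is tight for $A=V$ and both choices of $\xi$. This proves (i). For general $m$, note that \eqref{q1} implies $\sigma(V)=\tau(V)$. So $\Q_m$ is the face on which these two constraints and the constraints $\sigma(V)\leq m$, $\tau(V)\leq m$ are all tight. It is therefore integral, and it is nonempty because $G$ is complete.

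The integer points of $\Q_m$ are precisely the common bases of $M_1^m$ and $M_2^m$. Give weight $c_e$ to each edge $e$, weight $D_v$ to the first copy of $v$, and weight $-D_v$ to the second copy. The weight of a common base is then its excess, and Theorem~\ref{edmonds} finds a minimum one.
\end{proof}

\begin{lemma}\label{embed}
Let $x$ be a nonnegative weighting of rooted paths with $\sum_{P:v\in P}x_P\geq1$ for all $v\in V$. Then some $z=(y,\sigma,\tau)\in\Q$ satisfies
\[
\sigma(V)\leq\sum_Px_P\qquad\text{and}\qquad\ex(z)\leq\sum_Pc^{\reg}(P)x_P.
\]
If $x$ is supported on $\mathcal C_R$, we can ensure in addition that $\ex(z)\leq R\cdot\sigma(V)$.
\end{lemma}

\begin{proof}
We first make every covering constraint tight. For each $v$ in turn, shift weight from paths containing $v$ to the paths obtained from them by deleting $v$, until $v$ is covered to an extent of exactly $1$. The coverage of the other nodes is unaffected. Finally, discard the weight on the trivial path $\{r\}$. By Fact~\ref{regfact}, neither sum in the statement increases, and a weighting supported on $\mathcal C_R$ remains so.

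Let $s_P$ and $t_P$ be the first and last nodes of $V(P)$, and let $F_P$ be the edge set of the $s_P$-$t_P$ portion of $P$. Define
\[
y_e=\sum_{P:\,e\in F_P}x_P,\qquad\sigma_v=\sum_{P:\,s_P=v}x_P,\qquad\tau_v=\sum_{P:\,t_P=v}x_P.
\]
Since $c^{\reg}(P)=c(F_P)+D_{s_P}-D_{t_P}$, we have $\sigma(V)=\sum_Px_P$ and $\ex(z)=\sum_Pc^{\reg}(P)x_P$. All the claimed inequalities follow, and it remains to check that $z\in\Q$.

Fix a nonempty set $A\subseteq V$. Because the coverage is exact, $\sum_Px_P|V(P)\cap A|=|A|$. Let $u$ be either $s_P$ or $t_P$. The edges $F_P\cup\{ru\}$ form a tree on $V(P)\cup\{r\}$. So at most $|V(P)\cap A|$ of them lie inside $A\cup\{r\}$, with equality when $A=V$. Summing with weights $x_P$ gives \eqref{q1} and \eqref{q2} for both $\sigma$ and $\tau$. Finally, if $P$ meets $A$, then $|F_P\cap E[A]|\leq|V(P)\cap A|-1$. The paths that meet $A$ have total weight at least $1$, so
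\[
y(E[A])\leq|A|-\sum_{P:\,V(P)\cap A\neq\emptyset}x_P\leq|A|-1,
\]
which is \eqref{q3}.
\end{proof}

\begin{lemma}\label{double}
Applied to a marked forest of size $m$ and excess $W$, step A2 yields $m$ rooted paths that cover $V$ and have total regret at most $2W$.
\end{lemma}

\begin{proof}
Let $Z$ be a component with source $s$ and sink $t$, and let $K$ be its $s$-$t$ path. After the doubling, the nodes of odd degree are $s$ and $t$ if $s\neq t$, and there are none otherwise. So the Euler trail exists, and it has cost $2c(Z)-c(K)$. By the triangle inequality, $c(K)\geq c_{st}\geq D_t-D_s$. Fact~\ref{regfact} now gives
\[
c^{\reg}(P_Z)\leq D_s+2c(Z)-c(K)-D_t\leq 2\bigl(c(Z)+D_s-D_t\bigr).
\]
Summing over the components proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{embed} maps an optimal solution of \eqref{P} to a feasible solution of \eqref{F} of no greater value, so $\OPT_F\leq\OPT$. By Lemmas~\ref{split}, \ref{integral} and~\ref{double}, Algorithm~\ref{alg} runs in polynomial time and returns a feasible solution with at most
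\[
\Lambda:=\min_{1\leq m\leq n}\Bigl(m+\frac{2W_m}{R+1}\Bigr)
\]
paths. Now $\Lambda$ is the minimum of the linear function $\sigma(V)+2\,\ex(z)/(R+1)$ over all marked forests. By Lemma~\ref{integral}(i), it is also the minimum of this function over $\Q$. Evaluating the function at an optimal solution of \eqref{F}, we obtain
\[
\Lambda\leq\OPT_F+\frac{2R\cdot\OPT_F}{R+1}=\Bigl(3-\frac2{R+1}\Bigr)\OPT_F.
\]
The right-hand side is strictly less than $3O^*$, so at most $3O^*-1$ paths are returned.
\end{proof}

\section{Extensions}\label{extn}

\paragraph{Min-sum \kvrp.}
Here we must cover $V$ by at most $k$ rooted paths of minimum total regret. We may assume that $k\leq n$. With $P$ ranging over all rooted paths, the configuration LP is
\begin{equation}
\min\ \sum_Pc^{\reg}(P)x_P\qquad\text{s.t.}\qquad\sum_{P:\,v\in P}x_P\geq1\quad\forall v\in V,\qquad\sum_Px_P\leq k,\qquad x\geq0. \tag{P2}\label{P2}
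\end{equation}
Let $\OPT_2$ be its optimal value.

\begin{theorem}\label{minsum}
We have $W_k\leq\OPT_2$. Hence we can efficiently cover $V$ by $k$ rooted paths of total regret at most $2\cdot\OPT_2$.
\end{theorem}

\begin{proof}
Lemma~\ref{embed} gives a point $z\in\Q$ with $\sigma(V)\leq k$ and $\ex(z)\leq\OPT_2$. The marked forest $(\emptyset,V,V)$ has size $n\geq k$ and excess $0\leq\OPT_2$. So the segment joining these two points contains a point of $\Q_k$ with excess at most $\OPT_2$. Lemma~\ref{integral}(ii) then gives $W_k\leq\OPT_2$, and Lemma~\ref{double} gives the paths.
\end{proof}

\paragraph{Additive \kvrp.}
Now the objective is the largest regret among the $k$ paths. Let $\RLP$ be the smallest regret bound for which \eqref{P} has value at most $k$. This is a lower bound on the optimum.

\begin{theorem}\label{minmax}
We can efficiently cover $V$ by
(i) $k$ rooted paths, each of regret at most $2k\cdot\RLP$; and
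(ii) for any rational $\epsilon>0$, fewer than $(1+\epsilon)k$ rooted paths, each of regret at most $(2/\epsilon)\cdot\RLP$.
\end{theorem}

\begin{proof}
A solution of \eqref{P} with regret bound $\RLP$ and value at most $k$ is feasible for \eqref{P2}. So $W_k\leq\OPT_2\leq k\RLP$, and the paths of Theorem~\ref{minsum} satisfy (i). For (ii), apply Lemma~\ref{split} to these paths with $B=\lfloor2W_k/(\epsilon k)\rfloor\leq2\RLP/\epsilon$. This gives at most $k+2W_k/(B+1)<(1+\epsilon)k$ paths.
\end{proof}

Both parts are tight up to a factor of $2$ relative to $\RLP$. Indeed, Theorem 7.4 of~\cite{FS14} gives, for all integers $h,q\geq1$, an instance with $k=q(2h-1)$ and $\RLP\leq1$ in which every solution with fewer than $k+q$ paths has maximum regret at least $2h-1$. Take $q=1$ for part (i), and $\epsilon=1/(2h-1)$ for part (ii).

\paragraph{Capacitated \rvrp.}
Suppose that each path may serve at most $C$ clients, and let $O^*_C$ be the optimal value. We use the standard reduction of~\cite{BGKS13}.

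\begin{theorem}
We can efficiently find a solution to capacitated \rvrp{} with at most $4O^*_C-2$ paths.
\end{theorem}

\begin{proof}
Ignoring the capacity, Algorithm~\ref{alg} returns $p\leq3O^*_C-1$ paths, which partition $V$. Divide each path $P$ into $\lceil|V(P)|/C\rceil$ blocks of at most $C$ consecutive clients, and prepend $r$ to each block. By Fact~\ref{regfact}, the regrets remain at most $R$. Since $n/C\leq O^*_C$, the number of blocks is less than $p+n/C\leq4O^*_C-1$.
\end{proof}

\section{Integrality-gap lower bounds}\label{lbounds}

We first show that the integrality gap of \eqref{F} is exactly $3$. Even the dependence on $R$ in Theorem~\ref{main} is tight.

\begin{theorem}\label{gapF}
For every odd $R\geq1$ and every $k\geq1$, there is an instance with $\OPT_F\leq k$ and $O^*>\bigl(3-\frac2{R+1}\bigr)k-1$.
\end{theorem}

\begin{proof}
Take the metric of the following tree. The root is joined to nodes $a_1,\ldots,a_{k-1}$ and $b$ by edges of cost $R+1$, and $b$ is joined to $kR+1$ leaves by edges of cost $1$. Consider the marked forest that consists of the singletons $\{a_i\}$ and the star at $b$, with source $b$ and a leaf of the star as sink. It has size $k$ and excess $kR$, so $\OPT_F\leq k$.

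If $u$ and $v$ lie in different branches at $r$, then $c^{\reg}_{uv}=2D_u>R$. So each $a_i$ needs a path of its own. The regret distance between two leaves of the star is $2$, so a feasible path covers at most $(R+1)/2$ of them. Therefore $O^*\geq k-1+2(kR+1)/(R+1)$, which exceeds the stated bound.
\end{proof}

For the stronger relaxation \eqref{P}, a simple example gives a lower bound of $2$.

\begin{theorem}\label{gapP}
The integrality gap of \eqref{P} is at least $2$.
\end{theorem}

\begin{proof}
Let $n\geq2$, let all distances be $1$, and let $R=n-2$. A rooted path is feasible exactly when it has at most $n-1$ clients, so $O^*=2$. Placing weight $1/(n-1)$ on one path for each $(n-1)$-subset of $V$ shows that $\OPT\leq n/(n-1)$. Now let $n\to\infty$.
\end{proof}

Next, the factor in Theorem~\ref{minsum} cannot be improved relative to the configuration LP.

\begin{theorem}\label{gapP2}
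For every $k\geq2$, the integrality gap of \eqref{P2} is exactly $2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{minsum}. For the lower bound, fix an integer $h\geq2$ and take the shortest-path metric of the following graph $H$. It has two rails $r,u,w_0,t$ and $r,u',w_h,t'$, and $k-2$ further leaves adjacent to $r$. All these edges have cost $h$, and we call them {\em long}. The rails are joined by a path $w_0,w_1,\ldots,w_h$ of unit-cost edges, which we call the {\em rung}.

Put weight $1$ on the path from $r$ to each further leaf, and weight $\frac12$ on each of the paths
\[
(r,u,t),\qquad(r,u',t'),\qquad(r,u,w_0,\ldots,w_h,t'),\qquad(r,u',w_h,\ldots,w_0,t).
\]
This is feasible for \eqref{P2}. The last two paths have regret $h$ and all the others have regret $0$, so $\OPT_2\leq h$.

Now consider at most $k$ rooted paths that cover $V$. We claim that their total regret is at least $2h-2$. Expand them into walks in $H$ of the same regret. Traversing a long edge towards the root has regret cost $2h$, so we may assume that no walk does this. Then each further leaf uses up one walk, and every other walk visits at most one of $u,u'$ and at most one of $t,t'$. Hence exactly two walks remain. One enters the rung at $w_0$ and the other at $w_h$, and one ends at $t$ and the other at $t'$. The regret of each is the distance that it travels on the rung.

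If the walk through $u$ ends at $t'$, then both walks cross the rung, and the total regret is at least $2h$. Otherwise, each walk leaves the rung where it entered. Let $i$ be the largest index reached by the walk through $u$, and $j$ the smallest index reached by the other walk. All rung nodes are covered, so $j\leq i+1$, and the total regret is at least $2i+2(h-j)\geq2h-2$. Letting $h\to\infty$ completes the proof.
\end{proof}

The approximability of \rvrp{} and the integrality gap of \eqref{P} both remain undetermined between $2$ and $3$. Theorems~\ref{gapF} and~\ref{gapP2} limit two natural routes to an improvement: rounding \eqref{F} more carefully, and rounding \eqref{P2} with a smaller loss before cutting. A natural next step is to use the fact that {\em every} path in the support of \eqref{P} has regret at most $R$, since our analysis uses this bound only on average.

\end{document}
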